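\documentclass[oneside,10pt,DIV=14]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\Lambda}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Sharp Boundary Regularity for\\ Fractional Harmonic Maps on Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that $n/2$-harmonic maps into closed manifolds, and solutions of the model system with antisymmetric potential, are continuous up to the boundary of every bounded open subset of $\R^n$ with uniformly perfect complement. For subcritical data they are H\"older continuous. If no piece of the complement has capacity zero, the condition on the set is also necessary, already for maps into the circle with constant exterior values. On smooth domains we prove global $L^p$-regularity for all $2<p<\infty$ and, for harmonic maps in odd dimensions, the optimal regularity $C^{n/2}$. In the interior we reach the endpoint $p=\infty$ for the model system.\\[0.5ex]
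\textbf{Keywords:} Fractional harmonic maps, antisymmetric potentials, boundary regularity, uniformly perfect sets.\\
\textbf{AMS Classification:} 58E20, 35B65, 35R11, 35S15, 31B15.
\end{abstract}

\tableofcontents

\section{Introduction}

H\'elein \cite{Hel91} showed that weakly harmonic maps of surfaces have no singularities, and Rivi\`ere \cite{Riv07} traced this fact to the antisymmetry of a potential in the Euler--Lagrange system. Da Lio and Rivi\`ere \cite{DR11a,DR11b} and Da Lio \cite{DL13} found the same mechanism for critical points of
\[
 \int_{\R^n}|\La u|^2,\qquad \La:=(-\Delta)^{n/4}.
\]
The model equation for $v=\La u\in L^2(\R^n,\R^N)$ is
\begin{equation}\label{eq:model}
 \La v=\Omega v\quad\text{in }D\subset\R^n,\qquad \Omega\in L^2(\R^n,so(N)).
\end{equation}
Schikorra \cite{Sch11} proved that $v\in L^p_{loc}(D)$ for all $p<\infty$. He also proved that $u$ is continuous up to the boundary, provided $\partial D$ is of class $C^\infty$ and $u$ is continuous outside $D$.

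For odd $n$ we know of no stronger boundary result. It is the one quoted by Hyder and Martinazzi \cite{HM26}, who add a short proof for maps from an interval into the circle. The later regularity theorems of \cite{Sch15,MPS21,KNS26} concern the interior. For even $n$ the energy is local, and boundary regularity on smooth domains is treated in \cite{Qin93,MS09,LW09,LT23}. Here we determine on which sets boundary continuity holds, and how regular solutions are when the boundary is smooth.

Throughout, $n\ge1$, $s:=n/2$, the set $D\subset\R^n$ is open and bounded, and $K:=\R^n\setminus D$. We put
\[
 \E:=\{u\in L^2(\R^n)+L^\infty(\R^n):\ \La u\in L^2(\R^n)\},
\]
and $H^s_0(D)$ is the closure of $C_c^\infty(D)$ in $H^s(\R^n)$. We call an $\R^N$-valued $u\in\E$ a \emph{solution in $D$} in each of the following two cases.
\begin{itemize}
\item[(M)] $v=\La u$ solves a system \eqref{eq:model} in the sense of distributions.
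\item[(H)] $u$ is \emph{$n/2$-harmonic} in $D$. That is, $u$ takes values in a smooth closed submanifold $\mathcal N\subset\R^N$ and, with $P(x)$ the orthogonal projection onto $T_{u(x)}\mathcal N$,
\begin{equation}\label{eq:EL}
 \int\La u\cdot\La(P\varphi)=0\quad\text{for all }\varphi\in C_c^\infty(D,\R^N).
\end{equation}
\end{itemize}
No minimality, stationarity or smallness is assumed.

The set $K$ is \emph{uniformly perfect} \cite{Pom79} with constant $c\in(0,1)$ if for all $x\in K$ and $r>0$ there is $y\in K$ with $cr\le|x-y|\le r$. This holds if $D$ is Lipschitz, if $K$ is connected, and if $D$ is a ball with a segment or a middle-third Cantor set removed. We write $u^*(x)$ for the limit of the means $(u)_{B_r(x)}$ as $r\to0$. The terms ``capacity'' and ``quasi-everywhere'' (q.e.) refer to the $H^s$-capacity.

\begin{theorem}\label{th:cont}
Let $K$ be uniformly perfect with constant $c$, and let $u$ be a solution in $D$.
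\begin{itemize}
\item[(i)] If $u^*=g$ q.e.\ on $K$ for some continuous $g:K\to\R^N$, then $u\in C^0(\R^n)$.
\item[(ii)] If $u-g\in H^s_0(D)$, where $g\in\E$ and $\La g\in L^p(\R^n)$ for some $p\in(2,\infty)$, then $u\in C^{0,\alpha}(\R^n)$ with $\alpha=\alpha(n,N,c,p)>0$.
\end{itemize}
\end{theorem}

Part (i) contains the boundary theorem of \cite{Sch11}, see Remark~\ref{rem:ae}. Pieces of $K$ of capacity zero, such as isolated points, are invisible to $H^s_0(D)$. Once they are excluded, the hypothesis on $K$ cannot be weakened for any single set.

\begin{theorem}\label{th:sharp}
Assume that $K\cap B_r(x)$ has positive capacity for all $x\in K$, $r>0$. If $K$ is not uniformly perfect, then there is a map $u:\R^n\to\mathbb S^1\subset\mathbb C$ with $u-1\in H^s_0(D)$ which is $n/2$-harmonic in $D$ and has no representative in $C^0(\R^n)$.
\end{theorem}

In particular, Wiener's criterion does not govern this problem. For $n=2$ and $a_k=4^{-k^2}$, remove from the unit disc the origin and the discs $\overline{B_{a_k/2}(a_ke_1)}$. Every boundary point of the resulting domain is regular for the Laplacian, and yet Theorem~\ref{th:sharp} applies. We do not claim necessity within the class (M) alone.

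On smooth domains much more than H\"older continuity holds.

\begin{theorem}\label{th:smooth}
Let $D$ be smoothly bounded, and let $u$ be a solution in $D$ with $u-g\in H^s_0(D)$, $g\in\E$.
\begin{itemize}
\item[(i)] If $2<p<\infty$ and $\La g\in L^p(\R^n)$, then $\La u\in L^p(\R^n)$.
\item[(ii)] If $n$ is odd, $u$ is $n/2$-harmonic and $\La g\in H^n(\R^n)$, then $u\in C^{\frac{n-1}2,\frac12}(\R^n)$. In no odd dimension can the exponent $\frac12$ be increased.
\end{itemize}
\end{theorem}

Thus half-harmonic maps of an interval with smooth data are $C^{1/2}$ at the endpoints, as are solutions of the linear problem \cite{RS14,Gru15}. Finally, the interior theorem of \cite{Sch11} has an endpoint version.

\begin{theorem}\label{th:int}
If $v\in L^2(\R^n)$ solves \eqref{eq:model}, then $v\in L^\infty_{loc}(D)\cap H^{n/2}_{loc}(D)$, and $|v|$ is continuous in $D$.
\end{theorem}

The map $v$ itself may be discontinuous (Remark~\ref{rem:disc}). For $n=4$, \eqref{eq:model} is the Schr\"odinger system of \cite{Riv11}, and for $n\le4$ local boundedness also follows from Kato's inequality $\La|v|\le0$. The interest of Theorem~\ref{th:int} lies in $n\ge5$, where $\La$ has order greater than two.

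We now describe the proofs. As in the papers above, an essential role is played by the commutator
\[
 H(a,b):=\La(ab)-a\,\La b-(\La a)\,b .
\]
We do not construct an orthogonal frame. Following Rivi\`ere \cite{Riv11}, see also \cite{DR16,DMS22}, we use an invertible solution $A$ of the linear equation $\La A=-\Omega A$. Such an $A$ can be obtained directly, because antisymmetry turns $\La z=\Omega z$ into $\La|z|^2=\sum_iH(z^i,z^i)$, and the right-hand side lies in the Lorentz space $L^{2,1}$.

\begin{lemma}\label{la:frame}
There is $\eps_0=\eps_0(n,N)>0$ with the following property. Let $\Omega\in L^{4/3}\cap L^2(\R^n,so(N))$ with $\nm\Omega_2\le\eps_0$, let $b\in\R^N$, and let $R\in L^{4/3}\cap L^{2,1}(\R^n,\R^N)$. Then
\[
 \La z=\Omega z+R\quad\text{in }\R^n
\]
has exactly one solution $z\in b+L^4$. It satisfies $\nm z_\infty\le C(|b|+\nm R_{(2,1)})$, and $|z|$ is continuous. If $R=0$, then $\frac12|b|\le|z|\le2|b|$.
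\end{lemma}

This gives Theorem~\ref{th:int}, as well as an interior decay estimate in $L^{2,\infty}$ of the type found in \cite{DR11b,Sch11}. We then compare interior and exterior values as Hildebrandt and Kaul \cite{HK72} and Schikorra \cite{Sch11} do, but with a Frostman measure on $K$ in place of the reflection across $\partial D$ used in \cite{Sch11}. This yields continuity and a pointwise bound for $u-g$.

The rate of continuity comes from a non-local substitute for Widman's hole filling \cite{Wid71}. Put
\[
 \ell(y)=\ell_{x,r}(y):=(r^2+|y-x|^2)^{1/2},\qquad x\in\R^n,\ r>0 .
\]

\begin{lemma}\label{la:energy}
There are $\gamma_1\in(0,\frac1{16}]$ and $C$, depending only on $n$ and $N$, such that the following holds. Let $u$ be a solution in $D$, $v=\La u$, $0<\gamma\le\gamma_1$ and $\sigma=\ell_{x,r}^{-\gamma}$. Then for every $\R^N$-valued $U\in H^s_0(D)\cap L^\infty$,
\[
 \nm{\sigma v}_2\le C\gamma\,Z(U)+C\nm{\sigma(v-\La U)}_2+C_u,\qquad
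 Z(U):=\nm{\sigma U}_\infty+\nm{\sigma\ell^{-s}U}_2 ,
\]
where $C_u$ does not depend on $x$, $r$ or $U$.
\end{lemma}

For $U=u-g$ and $x\in K$, uniform perfectness will give $Z(U)\le C\gamma^{-1/2}\nm{\sigma v}_2+C_u$. So the estimate closes when $\gamma$ is small. After that the system is subcritical, and Theorem~\ref{th:smooth} follows with the help of Grubb's linear theory \cite{Gru15}.

\medskip
\noindent\emph{Notation.} The norm of $L^{p,q}(A)$ is $\nm\cdot_{(p,q),A}$. We omit $q$ if $q=p$, and we omit $A$ if $A=\R^n$. The Bessel potential spaces on $\R^n$ are $H^t_p$, and $H^t=H^t_2$. The Riesz potential $I_t$, $0<t<n$, has symbol $|\xi|^{-t}$, and $I_0$ is the identity. We fix $\eta\in C_c^\infty(B_1,[0,1])$ with $\eta=1$ on $B_{1/2}$. A \emph{weight} is a function $\sigma=\ell_{x,r}^{-\gamma}$ with $0\le\gamma\le\frac18$.

Constants $C$, and those implied by $\lesssim$, depend only on $n$, $N$ and the Lebesgue exponents involved, and in Section~\ref{s:cont} also on $c$. Constants $C_u$ may also depend on the solution, its equation, its data, $D$, and parameters such as $\eps$ and $\gamma$. They never depend on the centre or radius of a ball or weight.

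\section{Preliminaries}

\subsection{Estimates for Riesz Potentials}

For a Schwartz function $\varphi$ one has $\La\varphi(y)=O(|y|^{-n-s})$ at infinity. Hence $\La$ is defined on $L^1+L^\infty$ by duality, and its kernel there consists of the constants. We use Sobolev's inequality $I_t:L^p\to L^m$, where $\frac nm=\frac np-t$ and $1<p\le m<\infty$. We also use that $I_s$ maps $L^{2,1}$ boundedly into the continuous functions vanishing at infinity, and that $\La I_sG=G$ for $G\in L^{2,1}$ and for $G\in L^p$, $1\le p<2$.

Let $\mathcal T$ consist of the triple $(\frac s3,\frac s3,\frac s3)$ and all permutations of $(0,\frac14,s-\frac14)$. Every $t\in\mathcal T$ satisfies $t_1+t_2+t_3=s$ and $t_i\le s-\frac14$. Set
\[
 T(a,b):=\sum_{t\in\mathcal T}I_{t_3}\big(I_{t_1}|a|\;I_{t_2}|b|\big).
\]
The expression $\int T(a_1,a_2)|a_3|=\sum_t\int\prod_iI_{t_i}|a_i|$ is symmetric in $a_1,a_2,a_3$.

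\begin{lemma}\label{la:T}
Let $\ell=\ell_{x,r}$, $|\gamma_i|\le\frac18$ and $\gamma_1+\gamma_2+\gamma_3=0$. Then
\begin{equation}\label{eq:tri}
 \int T(a_1,a_2)|a_3|\lesssim\nm{\ell^{\gamma_1}a_1}_2\,\nm{\ell^{\gamma_2}a_2}_2\,\nm{\ell^{\gamma_3}a_3}_{(2,\infty)} .
\end{equation}
Moreover, for every weight $\sigma$,
\begin{gather}
 \nm{T(a,b)}_{(2,1)}\lesssim\nm a_2\nm b_2,\qquad
 \nm{\sigma T(a,b)}_2\lesssim\nm a_2\nm{\sigma b}_{(2,\infty)},\label{eq:T}\\
 \nm{\sigma I_sG}_{(2,\infty)}\lesssim\nm{\sigma G}_1.\label{eq:L1}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{la:T}]
Let $x=0$. The ratio $\ell(y)/\ell(z)$ lies between $1$ and $|y|/|z|$. So for $|\gamma|\le\frac18$ and $0<t\le s-\frac14$, the kernel of $\ell^\gamma I_t\ell^{-\gamma}$ is at most
\[
 C|y-z|^{t-n}\big((|y|/|z|)^{1/8}+(|z|/|y|)^{1/8}\big).
\]
By the Stein--Weiss inequality \cite{SW58}, this kernel maps $L^p$ into $L^m$, $\frac nm=\frac np-t$, whenever $\frac18<\min\{\frac n{p'},\frac nm\}$. That is the case for all $p$ near $2$. By interpolation the kernel maps $L^{2,q}$ into $L^{n/(s-t),q}$. Since $\sum_i(s-t_i)=n$, H\"older's inequality in Lorentz spaces gives \eqref{eq:tri}. Duality and symmetry give \eqref{eq:T}.

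Distinguishing the cases $|y|\ge|z|/2$ and $|y|<|z|/2$, we find
\[
 \sigma(y)|y-z|^{-s}\lesssim\sigma(z)\big(|y-z|^{-s}+|y|^{-s}\big).
\]
Now \eqref{eq:L1} follows from Minkowski's inequality in the normable space $L^{2,\infty}$.
\end{proof}

The next lemma is a form of Adams' theorem \cite{Ada75}.

\begin{lemma}\label{la:adams}
Let $t>0$, $1\le q<n/t$ and $\frac n{q^*}=\frac nq-t$. Suppose that $G\in L^q$ and $\sup_{x,r}r^{-\beta}\nm G_{q,B_r(x)}<\infty$ for some $\beta>0$. Then $I_t|G|\in L^m$ for all $m>q^*$ sufficiently close to $q^*$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{la:adams}]
The hypothesis holds for all small $\beta\ge0$. Let $\mathcal M$ be the maximal operator. Splitting the integral at distance $r$ bounds $I_t|G|$ by a multiple of $r^t\mathcal MG+r^{t+\beta-n/q}$, and hence by a multiple of $(\mathcal MG)^{1-t/(n/q-\beta)}$. Thus $I_t|G|\in L^{m,\infty}$ for $m=q^*$ and for some $m>q^*$.
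\end{proof}

\subsection{Oscillation Estimates and Uniformly Perfect Sets}

For $u\in\E$ define
\[
 \rho_{x,r}:=(r/\ell_{x,r})^{1/8},\qquad \Phi_u(x,r):=\nm{\rho_{x,r}\La u}_{(2,\infty)} .
\]
Both quantities increase with $r$. If $r+|x-x'|\le4r'$, then $\rho_{x,r}\lesssim\rho_{x',r'}$, and so $\Phi_u(x,r)\lesssim\Phi_u(x',r')$. Since $\Phi_u(x,r)\lesssim\nm{\La u}_{2,B_{\sqrt r}(x)}+r^{1/16}\nm{\La u}_2$, we have
\begin{equation}\label{eq:vmo}
 \sup_x\Phi_u(x,r)\to0\quad\text{as }r\to0 .
\end{equation}

A \emph{$\delta$-measure} on $\overline{B_r(x)}$ is a probability measure $\mu$ on that ball with $\mu(B_t(y))\le2(t/r)^\delta$ for all $y$ and $t$. Here $\delta>0$. Normalized Lebesgue measure is a $1$-measure.

We need two standard facts \cite[Chapters 5 and 6]{AH96}. First, sets of capacity zero have Hausdorff dimension zero, so they are null sets for $\delta$-measures. Second, if smooth functions converge to $u$ in $H^s$, then a subsequence converges to $u^*$ q.e.

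\begin{lemma}\label{la:osc}
If $u\in\E$ and $\mu$ is a $\delta$-measure on $\overline{B_r(x)}$, then
\[
 \int|u^*-(u)_{B_r(x)}|\,d\mu\le C_\delta\,\Phi_u(x,r).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{la:osc}]
By scaling let $x=0$, $r=1$, and put $v=\La u$. Write $u=u_1+u_2$ with $u_1=I_s(\chi_{B_2}v)$. Then $\La u_2=\chi_{\R^n\setminus B_2}v$. In $B_2$, the gradient of $u_2$ is the convolution of this function with the gradient of the kernel of $I_s$. So in $B_{3/2}$,
\[
 |\nabla u_2|\lesssim\int_{|y|>2}|v(y)|\,|y|^{-s-1}\,dy\lesssim\Phi_u(0,1).
\]
The function $m_t(y)=\mu(B_t(y))$ satisfies $\nm{m_t}_{(2,1)}\lesssim\nm{m_t}_1^{1/2}\nm{m_t}_\infty^{1/2}\lesssim t^{s+\delta/2}$. On $B_2$ we have $I_s\mu\lesssim\sum_{j\ge-2}2^{js}m_{2^{-j}}$. Therefore
\[
 \int I_s(\chi_{B_2}|v|)\,d\mu=\int_{B_2}|v|\,I_s\mu\le C_\delta\nm v_{(2,\infty),B_2}.
\]
Wherever $I_s(\chi_{B_2}|v|)$ is finite, it bounds $|u_1^*|$. Hence $\int|u^*-u_2(0)|\,d\mu\le C_\delta\Phi_u(0,1)$. The same estimate for Lebesgue measure allows us to replace $u_2(0)$ by $(u)_{B_1}$.
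\end{proof}

The following property of uniformly perfect sets is well known, cf.\ \cite{JV96}.

\begin{lemma}\label{la:frostman}
If $K$ is uniformly perfect with constant $c$, then for all $x\in K$ and $r>0$ there is a $\delta$-measure on $\overline{B_r(x)}$ supported in $K$, where $\delta=\log2/\log(8/c)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{la:frostman}]
Take $y\in K$ with $cr/2\le|x-y|\le r/2$. The closed balls of radius $cr/8$ about $x$ and $y$ lie in $B_r(x)$ and have distance at least $cr/4$. Repeating this inside each ball gives, after $k$ steps, $2^k$ balls of radius $r_k=(c/8)^kr$ with centres in $K$ and mutual distances at least $2r_k$. Let $\mu$ be the measure on the limiting Cantor set which gives each of them mass $2^{-k}$. An open ball of radius $t\in(r_{k+1},r_k]$ meets at most one of them, so its mass is at most $2^{-k}\le2(t/r)^\delta$.
\end{proof}

\subsection{The Linear Equations}

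\begin{lemma}\label{la:harm}
If $Y\in L^{2,\infty}$ and $\La Y=0$ in $B_r(x)$, then $\nm Y_{\infty,B_{r/4}(x)}\lesssim r^{-s}\nm{\rho_{x,r}Y}_{(2,\infty)}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{la:harm}]
Let $x=0$, $r=1$ and $\phi\in C_c^\infty(B_{1/4})$. Then $\int Y\phi=\int YG$, where
\[
 G:=\phi-\La(\eta I_s\phi)=\La\big((1-\eta)I_s\phi\big).
\]
Since $\nm{(1-\eta)I_s\phi}_{C^{n+2}}\lesssim\nm\phi_1$, the second formula gives $|G|\lesssim\nm\phi_1$. For $|y|\ge2$ the first gives $|G(y)|\lesssim|y|^{-n-s}\nm{\eta I_s\phi}_1\lesssim|y|^{-n-s}\nm\phi_1$. Thus $\nm{G/\rho_{0,1}}_{(2,1)}\lesssim\nm\phi_1$, and the claim follows by duality.
\end{proof}

The next result is needed only for Theorem~\ref{th:smooth}. It is \cite[Theorem 2]{Gru15} for the operator $(-\Delta)^s$, combined with the description of the spaces $H_p^{s(s+\tau)}(\overline D)$ in \cite[Section 1]{Gru15}.

\begin{theorem}[Grubb]\label{th:grubb}
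Let $D$ be smoothly bounded, $1<p<\infty$ and $\tau\ge0$. Let $W$ be supported in $\overline D$ and belong to $H^t_p$ for some $t>s-1/p'$. If $(-\Delta)^sW$ agrees in $D$ with an element of $H^{\tau-s}_p$, then $W=\Xi(\chi_D\phi)$ for some $\phi\in H^\tau_p$. Here $\Xi$ is a classical pseudodifferential operator of order $-s$ which preserves support in $\overline D$.
\end{theorem}

In particular $W\in H^s_p$. If $\tau>n/p$, then $\chi_D\phi$ is bounded, so $W$ lies in the H\"older--Zygmund space $C^s_*(\R^n)$. For odd $n$ this space is $C^{\frac{n-1}2,\frac12}(\R^n)$.

Let $G\in L^p$, $2\le p<\infty$. As $D$ is bounded, $\nm{\La\varphi}_{p'}\le C_D\nm{\La\varphi}_2$ for $\varphi\in C_c^\infty(D)$. Hence there is a unique $W\in H^s_0(D)$ with $\int\La W\cdot\La\varphi=\int G\cdot\La\varphi$ for all such $\varphi$. We write $\Pi G:=\La W$.

\begin{corollary}\label{co:Pi}
If $D$ is smoothly bounded, then $\Pi$ is bounded on $L^p$ for $2\le p<\infty$.
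\end{corollary}

\begin{proof}[Proof of Corollary~\ref{co:Pi}]
In $D$ we have $(-\Delta)^sW=\La G$, which agrees there with an element of $H_m^{-s}$ for every $m\in[2,p]$. Suppose $W\in H^s_q$, where $2\le q<m\le p$ and $\frac nq-\frac nm\le\frac14$. Then $W\in H_m^{s-1/4}$, and Theorem~\ref{th:grubb} gives $W\in H^s_m$. After finitely many steps $W\in H^s_p$. Since $\Pi:L^p\to L^2$ is continuous, the closed graph theorem finishes the proof.
\end{proof}

\section{Lower Order Products and a Chain Rule}

\subsection{Commutator Estimates}

For $2\le p<\infty$ let $X_p$ be the space of functions with
\[
 \nm a_{X_p}:=\nm a_\infty+\nm{\La a}_2+\nm{\La a}_p<\infty,
\]
and let $X:=X_2$. Pointwise bounds such as \eqref{eq:H} below are due to Schikorra \cite{Sch11,Sch15}. We include a proof because we need explicit orders in every dimension, as well as part (ii).

\begin{lemma}\label{la:H}
\begin{itemize}
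\item[(i)] For $a,b\in X$,
\begin{equation}\label{eq:H}
 |H(a,b)|\lesssim T(\La a,\La b)\quad\text{a.e.}
\end{equation}
Moreover $X_p$ is an algebra, and $\nm{\La(ab)}_p\lesssim\nm a_\infty\nm{\La b}_p+\nm b_\infty\nm{\La a}_p$.
\item[(ii)] Let $p=16n$, $a,b\in X_p$, $\varphi\in C_c^\infty(\R^n)$ and $1<q<\infty$. Then $\nm a_{C^{0,1/4}}\lesssim\nm a_{X_p}$ and
\[
 \nm{H(a,b)}_{H^{1/8}_p}\lesssim\nm a_{X_p}\nm b_{X_p},\qquad
 \nm{H(a,\varphi)}_q\lesssim\nm a_{X_p}\nm\varphi_{H_q^{s-1/8}} .
\]
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{la:H}]
Let $a_j$, $j\in\mathbb Z$, be the homogeneous Littlewood--Paley pieces of $a$, with spectrum in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$. Put $\Psi_j(y)=2^{jn}(1+2^j|y|)^{-n-s}$. Then
\begin{equation}\label{eq:Psi}
 |a_j|\lesssim2^{-js}\Psi_j*|\La a|,\qquad\Psi_j*\Psi_j\lesssim\Psi_j,\qquad
 \sum_j2^{-jt}\Psi_j(y)\le C_t|y|^{t-n}\quad(0<t<n).
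\end{equation}
By symmetry it suffices to study $H(a_j,b_k)$ for $j\le k$. If $j\le k-5$, then for $|\xi|\approx2^j$, $|\zeta|\approx2^k$ the symbol $m=|\xi+\zeta|^s-|\zeta|^s-|\xi|^s$ satisfies
\[
 2^{j|\mu|+k|\nu|}\,|\partial_\xi^\mu\partial_\zeta^\nu m|\le C_{\mu,\nu}\big(2^{j+k(s-1)}+2^{js}\big)\le2C_{\mu,\nu}\,2^{j/4+k(s-1/4)} .
\]
Estimating its localized kernel, we obtain
\begin{equation}\label{eq:lowhigh}
 |H(a_j,b_k)|\lesssim2^{j/4+k(s-1/4)}\,(\Psi_j*|a_j|)\,(\Psi_k*|b_k|).
\end{equation}
If $k-4\le j\le k$, then $a_j\La b_k$ and $b_k\La a_j$ obey the same bound. The product $a_jb_k$ has spectrum in $\{|\xi|\le2^{k+2}\}$, so
\begin{equation}\label{eq:highhigh}
 |\La(a_jb_k)|\lesssim2^{ks}\,\Psi_k*|a_jb_k| .
\end{equation}
By \eqref{eq:Psi}, the terms \eqref{eq:lowhigh} sum to at most $CI_{s-1/4}|\La a|\,I_{1/4}|\La b|$. The terms \eqref{eq:highhigh} sum to at most $CI_{s/3}(I_{s/3}|\La a|\,I_{s/3}|\La b|)$. Thus $\sum_{j,k}|H(a_j,b_k)|\lesssim T(\La a,\La b)\in L^2$.

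The sums $a^J=\sum_{|j|\le J}a_j$ satisfy $\nm{a^J}_\infty\lesssim\nm a_\infty$, and $\La a^J\to\La a$ in $L^2$. Along a subsequence they converge a.e.\ to $a$ minus a constant, because the gradient of the discarded low frequency part tends to zero uniformly. The same holds for $b$. Constants do not affect $H$, so $H(a^J,b^J)\to H(a,b)$ as distributions. Hence $H(a,b)=\sum_{j,k}H(a_j,b_k)$, which proves \eqref{eq:H}. The product estimate is the Kato--Ponce inequality \cite{GO14} for $a^Jb^J$, followed by the same limit.

For (ii), note that \eqref{eq:lowhigh} and \eqref{eq:highhigh} give, for all $j\le k$,
\begin{equation}\label{eq:dyadic}
 \nm{H(a_j,b_k)}_q\lesssim2^{j/4+k(s-1/4)}\min\{\nm{a_j}_\infty\nm{b_k}_q,\ \nm{a_j}_q\nm{b_k}_\infty\}.
\end{equation}
Normalize the norms of $a$, $b$ and $\varphi$ to be one. By Bernstein's inequality,
\[
 \nm{a_j}_\infty\lesssim\min\{1,2^{-j(s-\frac1{16})}\},\quad
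 \nm{b_j}_p\lesssim\min\{2^{-js},2^{-\frac j{16}}\},\quad
 \nm{\varphi_j}_q\lesssim\min\{1,2^{-j(s-\frac18)}\}.
\]
So $\nm{a_j}_\infty$ and $\nm{\varphi_j}_q$ are summable against both $2^{j/4}$ and $2^{j(s-1/4)}$. This gives the H\"older bound and, by \eqref{eq:dyadic}, the bound for $H(a,\varphi)$. Finally, $\sum_{j\le k}H(a_j,b_k)$ has spectrum in $\{|\xi|\le2^{k+2}\}$ and $L^p$-norm at most $C\min\{2^{-k/4},2^{k(s-5/16)}\}$. Its $H_p^{1/8}$-norm is therefore summable in $k$. The terms with $j>k$ are treated in the same way.
\end{proof}

\begin{corollary}\label{co:adj}
For $a\in X$ and $w\in L^2$ there is $f$ with $|f|\lesssim T(\La a,w)$ such that $\int w\,H(a,\varphi)=\int f\,\La\varphi$ for all $\varphi\in C_c^\infty(\R^n)$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{co:adj}]
By \eqref{eq:H} and symmetry, $|\int wH(a,\varphi)|\lesssim\int T(\La a,w)|\La\varphi|$. Apply the Hahn--Banach theorem in $L^1(T(\La a,w)\,dy)$.
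\end{proof}

\subsection{Compositions}

Let $\theta\in X$ be real. The curve $t\mapsto e^{it\theta}$ is smooth in the Banach algebra $X$, and
\[
 \frac d{dt}\big(e^{-it\theta}\La e^{it\theta}\big)=i\La\theta+ie^{-it\theta}H(\theta,e^{it\theta}).
\]
Consequently,
\begin{equation}\label{eq:exp}
 \La e^{i\theta}-ie^{i\theta}\La\theta=i\int_0^1e^{i(1-t)\theta}H(\theta,e^{it\theta})\,dt .
\end{equation}
By \eqref{eq:H} and \eqref{eq:T}, the function $m(t)=\nm{\La e^{it\theta}}_2$ satisfies $m(t)\le\nm{\La\theta}_2\,(t+C\int_0^tm)$. Gronwall's lemma and \eqref{eq:exp} then give
\begin{equation}\label{eq:expsmall}
 \nm{\La e^{i\theta}-ie^{i\theta}\La\theta}_{(2,1)}\lesssim\nm{\La\theta}_2^2\qquad\text{if }\nm{\La\theta}_2\le1 .
\end{equation}
By Lemma~\ref{la:H}(i), $\nm{\La e^{2i\theta}}_p\le C\nm{\La e^{i\theta}}_p$. We iterate this, starting from \eqref{eq:expsmall} or from the exponential series in $X_p$. For some $M=M(n,p)$ we get, respectively,
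\begin{equation}\label{eq:poly}
 \nm{\La e^{i\theta}}_2\lesssim(1+\nm{\La\theta}_2)^M,\qquad\nm{e^{i\theta}}_{X_p}\lesssim(1+\nm\theta_{X_p})^M .
\end{equation}

\begin{lemma}[Chain rule]\label{la:chain}
Let $u\in X_p$ be $\R^N$-valued and $\Theta\in C^\infty(\R^N)$. Then $\Theta(u)\in X_p$, and there is $\omega\in L^2\cap L^p$ with
\[
 |\La(\Theta(u))-d\Theta(u)\La u|\le T(\omega,\La u).
\]
If $p=16n$, then also $\La(\Theta(u))-d\Theta(u)\La u\in H_p^{1/8}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{la:chain}]
As $u$ is bounded, we may take $\Theta$ periodic. Then $\Theta(y)=\sum_\xi c_\xi e^{i\xi\cdot y}$, where $\xi$ runs over a lattice and $c_\xi$ decays rapidly. By \eqref{eq:poly} the series for $\Theta(u)$ converges in $X_p$. By \eqref{eq:exp},
\[
 \La(\Theta(u))-d\Theta(u)\La u=i\sum_\xi c_\xi\int_0^1e^{i(1-t)\xi\cdot u}\,H(\xi\cdot u,e^{it\xi\cdot u})\,dt .
\]
In view of \eqref{eq:H}, we can take $\omega=C\sum_\xi|c_\xi||\xi|\int_0^1|\La e^{it\xi\cdot u}|\,dt$. The last claim follows from the same formula, \eqref{eq:poly} and Lemma~\ref{la:H}(ii), since $C^{0,1/4}$ acts boundedly on $H_p^{1/8}$ by multiplication.
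\end{proof}

\begin{proposition}\label{pr:test}
Let $w\in L^2$, $F\in L^1$ and $\La w=F$ in $D$. Then $\int w\,\La\varphi=\int F\varphi$ for all $\varphi\in H^s_0(D)\cap L^\infty$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{pr:test}]
Let $\varphi_k\in C_c^\infty(D)$ converge to $\varphi$ in $H^s$ and a.e. Take a smooth periodic $\Theta$ with $\Theta(y)=y$ for $|y|\le\nm\varphi_\infty+1$. The functions $\Theta(\varphi_k)\in C_c^\infty(D)$ converge boundedly a.e.\ to $\varphi$. By Fourier expansion and the first bound in \eqref{eq:poly}, they are bounded in $H^s$. So they also converge weakly in $H^s$, and we may pass to the limit on both sides.
\end{proof}

This applies to $a\varphi$ with $a\in X$ and $\varphi\in C_c^\infty(D)$, since $a\varphi\in H^s$ has compact support in $D$.

\section{A Bounded Frame: Proof of Lemma~\ref{la:frame} and Theorem~\ref{th:int}}

\begin{proof}[Proof of Lemma~\ref{la:frame}]
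The equation is equivalent to
\[
 z-b=I_s(\Omega(z-b))+I_s(\Omega b+R).
\]
Since $\nm{I_s(\Omega y)}_4\lesssim\nm\Omega_2\nm y_4$, for small $\eps_0$ there is a unique solution in $b+L^4$. It depends continuously on $\Omega\in L^{4/3}\cap L^2$ and $R\in L^{4/3}$.

Suppose first that $\Omega$ and $R$ are bounded with compact support. Then $\Omega z+R\in L^{2,1}$, so $z\in X$ and $z\to b$ at infinity. Because $z\cdot\Omega z=0$,
\begin{equation}\label{eq:modulus}
 \La|z|^2=2z\cdot R+\sum_iH(z^i,z^i).
\end{equation}
The right-hand side is in $L^{2,1}$ by \eqref{eq:H} and \eqref{eq:T}, and $|z|^2-|b|^2$ is its image under $I_s$. With $m=\nm z_\infty<\infty$ we obtain
\[
 \big\Vert|z|^2-|b|^2\big\Vert_\infty\lesssim m\nm R_{(2,1)}+\nm{\La z}_2^2\lesssim m\nm R_{(2,1)}+\eps_0^2m^2+\nm R_2^2 .
\]
For small $\eps_0$ this implies both asserted bounds.

In general, multiply $\Omega$ and $R$ by the characteristic function of $B_k\cap\{|\Omega|+|R|\le k\}$ and let $k\to\infty$. The bounds pass to the limit, so $z\in X$. Then \eqref{eq:modulus} holds again with right-hand side in $L^{2,1}$, and therefore $|z|^2$ is continuous.
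\end{proof}

We apply the lemma to $-\Omega$ with $R=0$ and write the solution as $z=Ab$. This gives a matrix field $A\in X$ with
\begin{equation}\label{eq:A}
 \La A=-\Omega A,\qquad\nm A_\infty+\nm{A^{-1}}_\infty\le C .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:int}]
We start from the known fact that $v\in L^p_{loc}(D)$ for all $p<\infty$, see \cite[Theorem 1.1]{Sch11} and \cite[Theorem 1.1]{Sch15}. Fix a ball $B$ with $\overline B\subset D$ and $\nm\Omega_{2,B}\le\eps_0$, and replace $\Omega$ by $\chi_B\Omega$. Take $\phi,\zeta\in C_c^\infty(B)$ with $\zeta=1$ near $\supp\phi$.

We have $\La v\in L^q(B)$ for all $q<2$. By local elliptic regularity, $\zeta v\in H^s_q$ for $1<q<2$. By Sobolev embedding, $\zeta v\in H_q^{s-1/8}$ for $q=\frac43$ and for some $q>2$. Now
\[
 \La(\phi v)=\Omega\phi v+R,\qquad R=\zeta v\,\La\phi+H(\phi,\zeta v)-\phi\,\La((1-\zeta)v).
\]
The last term is bounded with compact support, since the supports of $\phi$ and $1-\zeta$ are disjoint. By Lemma~\ref{la:H}(ii) and density, $R\in L^{4/3}\cap L^q\subset L^{2,1}$ for some $q>2$. As $\phi v\in L^4$, Lemma~\ref{la:frame} with $b=0$ shows that $\phi v$ is bounded and $|\phi v|$ is continuous. The equation then gives $\La(\phi v)\in L^2$.
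\end{proof}

\begin{remark}\label{rem:disc}
Here is a discontinuous solution with values in $\R^2=\mathbb C$. Take an odd $R\in C_c^\infty(\R^n)$ and a point $x_0\notin\supp R$ with $I_sR(x_0)\ne0$. Take an even real $\theta\in H^s$ with $|\theta|\le1$ and $\nm{\La\theta}_2$ small, whose support is compact and disjoint from $\supp R$, and which is essentially discontinuous at $x_0$. Near $x_0$ one can use a small multiple of $\sin\log\log(1/|y-x_0|)$.

Let $z$ be given by Lemma~\ref{la:frame} with $\Omega=i\La\theta$ and $b=0$. Then $\La z\in L^2$ is odd and $O(|y|^{-n-s})$ at infinity, so $z\in L^2$. Near $x_0$ it solves \eqref{eq:model}. By \eqref{eq:expsmall} and \eqref{eq:H}, $\nm{\La(e^{-i\theta}z)-R}_{(2,1)}\le C_R\nm{\La\theta}_2$. Thus $e^{-i\theta}z$ is continuous and nonzero at $x_0$, and $z$ is discontinuous there.
\end{remark}

\section{Growth Estimates}

In this section $u$ is a solution in $D$, $v=\La u$ and $\Phi=\Phi_u$. Nothing is assumed about $\partial D$.

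\subsection{The Structure of the System}

The antisymmetric potential in the next lemma is the one found by Da Lio and Rivi\`ere \cite{DR11b}.

\begin{lemma}\label{la:structure}
One can write $v=w+f$, with $\La w=F$ in $D$ and $F=\Omega w+h$ on $\R^n$. Here $\Omega\in L^2(\R^n,so(N))$, and for some $0\le\omega\in L^2$,
\[
 |f|\le T(\omega,v),\qquad|F|\le\omega|v|,\qquad|h|\le T(\omega,\omega)|v|+\omega\,T(\omega,v).
\]
In case \textup{(H)}, if $v\in L^p$ with $2<p<\infty$, then $\omega$ can be chosen in $L^2\cap L^p$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{la:structure}]
In case (M) take $f=h=0$. In case (H), let $\pi\in C^\infty(\R^N,\R^N)$ agree near $\mathcal N$ with the nearest point projection. Then $\pi(u)=u$ and $P=d\pi(u)$. By Lemma~\ref{la:chain}, $P\in X$, and $Q:=\mathrm{Id}-P$ satisfies
\begin{equation}\label{eq:Qv}
 Qv=\La(\pi(u))-d\pi(u)\La u,\qquad|Qv|\le T(\omega_0,v)
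\end{equation}
for some $0\le\omega_0\in L^2$. With the symmetric matrix $S:=\La P$, equation \eqref{eq:EL} reads
\begin{equation}\label{eq:EL2}
 \int Pv\cdot\La\varphi+\int v\cdot H(P,\varphi)=-\int Sv\cdot\varphi .
\end{equation}
By Corollary~\ref{co:adj}, the second integral equals $\int f_1\cdot\La\varphi$ with $|f_1|\lesssim T(S,v)$. Put
\[
 w=Pv+f_1,\qquad f=Qv-f_1,\qquad F=-Sv,\qquad\Omega=PS-SP .
\]
From $P^2=P$ we get $S=PS+SP+H(P,P)$, and so $PSP=-PH(P,P)P$. Hence $-SP=\Omega P+PH(P,P)P$, and
\[
 h:=F-\Omega w=PH(P,P)Pv-\Omega f_1-SQv .
\]
All the bounds hold with $\omega=C(\omega_0+|S|)$. If $v\in L^p$, then $S,\omega_0\in L^p$ by Lemma~\ref{la:chain}.
\end{proof}

\begin{corollary}\label{co:small}
For each $\eps>0$ one can write $F=\Omega_\eps w+h_\eps$, where $\Omega_\eps\in L^{4/3}$ is antisymmetric, $\nm{\Omega_\eps}_2\le\eps$, and
\begin{equation}\label{eq:small}
 \nm{\sigma f}_2+\nm{\sigma h_\eps}_1\le\eps\nm{\sigma v}_{(2,\infty)}+C_u\quad\text{for all weights }\sigma .
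\end{equation}
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{co:small}]
Let $\vartheta=T(\omega,\omega)\in L^{2,1}$. Split each $G\in\{\Omega,\omega,\vartheta\}$ as $G=G'+G''$ with $G'=G\chi_{\{|G|>M\}}$. For large $M$, the norms $\nm{\Omega'}_2$, $\nm{\omega'}_2$ and $\nm{\vartheta'}_{(2,1)}$ are as small as we wish, and $\Omega'\in L^{4/3}$. Since $G''\in L^2\cap L^\infty$, we have $\nm{\sigma G''}_2\le C_u$ for all weights.

Set $\Omega_\eps=\Omega'$ and $h_\eps=h+\Omega''w$. By \eqref{eq:T} and H\"older's inequality,
\begin{align*}
 \nm{\sigma T(\omega,v)}_2&\lesssim\nm{\omega'}_2\nm{\sigma v}_{(2,\infty)}+\nm{\sigma\omega''}_2\nm v_2,\\
 \nm{\sigma h_\eps}_1&\lesssim\nm{\vartheta'}_{(2,1)}\nm{\sigma v}_{(2,\infty)}+\nm{\sigma\vartheta''}_2\nm v_2+\nm\omega_2\nm{\sigma T(\omega,v)}_2+\nm{\sigma\Omega''}_2\nm w_2 .
\end{align*}
These give \eqref{eq:small} when $M$ is large.
\end{proof}

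\subsection{Decay in the Interior}

\begin{lemma}\label{la:decay}
If $B_r(x)\subset D$ and $0<t\le r$, then
\begin{equation}\label{eq:decay}
 \Phi(x,t)\le(t/r)^{1/32}\big(C\,\Phi(x,r)+C_ur^{1/8}\big).
\end{equation}
Consequently $u$ is locally H\"older continuous in $D$, and
\begin{equation}\label{eq:centre}
 |u(x)-(u)_{B_r(x)}|\le C\,\Phi(x,r)+C_ur^{1/8}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{la:decay}]
Let $\eps\le\eps_0$, and let $A$ be the frame \eqref{eq:A} for $\Omega_\eps$. We test $\La w=\Omega_\eps w+h_\eps$ with $A\psi$, where $\psi\in C_c^\infty(D,\R^N)$. By antisymmetry $w\cdot(\La A)\psi=\Omega_\eps w\cdot A\psi$. So the potential cancels and
\[
 \int A^Tw\cdot\La\psi+\int w\cdot H(A,\psi)=\int A^Th_\eps\cdot\psi .
\]
By Corollary~\ref{co:adj} there is $f_2$ with $|f_2|\lesssim T(\Omega_\eps,w)$ such that
\[
 Y:=A^Tw+f_2-I_s(A^Th_\eps)
\]
satisfies $\La Y=0$ in $D$. We apply \eqref{eq:T}, \eqref{eq:L1} and \eqref{eq:small} to the weight $r^{-1/8}\rho_{x,r}$ and obtain
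\[
 \nm{\rho_{x,r}(Y-A^Tv)}_{(2,\infty)}\le C\eps\,\Phi(x,r)+C_ur^{1/8}.
\]
Let $0<\lambda\le\frac14$. Lemma~\ref{la:harm} and the bounds on $A$ and $A^{-1}$ give
\[
 \nm v_{(2,\infty),B_{\lambda r}(x)}\le C(\lambda^s+\eps)\Phi(x,r)+C_ur^{1/8}.
\]
Outside $B_{\lambda r}(x)$ we have $\rho_{x,\lambda^2r}\le(2\lambda)^{1/8}\rho_{x,r}$. Therefore
\[
 \Phi(x,\lambda^2r)\le C(\lambda^{1/8}+\eps)\Phi(x,r)+C_ur^{1/8}.
\]
Fix $\lambda$ and $\eps$, depending only on $n$ and $N$, so that $C(\lambda^{1/8}+\eps)\le\lambda^{1/16}$. With $q=\lambda^2$, iteration yields
\[
 \Phi(x,q^kr)\le q^{k/32}\Big(\Phi(x,r)+C_ur^{1/8}\sum_{j\ge0}q^{\frac j8-\frac{j+1}{32}}\Big).
\]
This implies \eqref{eq:decay} by monotonicity. By Lemma~\ref{la:osc}, $\Phi(x,t)$ controls the mean oscillation of $u$ on $B_t(x)$. Campanato's criterion gives H\"older continuity, and summation over $t=2^{-k}r$ gives \eqref{eq:centre}.
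\end{proof}

\subsection{The Weighted Energy Inequality: Proof of Lemma~\ref{la:energy}}

\begin{proof}[Proof of Lemma~\ref{la:energy}]
Let $0<\gamma\le\frac1{16}$. We first show that
\begin{equation}\label{eq:weight}
 |\La(\sigma^2)|\le C\gamma\,\sigma^2\ell^{-s}.
\end{equation}
By scaling let $x=0$, $r=1$. Then $\sigma^2(y)=\Gamma(\gamma)^{-1}\int_0^\infty t^{\gamma-1}e^{-t}e^{-t|y|^2}dt$. Here $\Gamma(\gamma)^{-1}\lesssim\gamma$, and
\[
 e^{-t}\,|\La e^{-t|\cdot|^2}|\lesssim t^{s/2}(1+\sqrt t\,\ell)^{-n-s}.
\]
Integrating in $t$ proves \eqref{eq:weight}. In particular $\sigma^2\in X$ and $\nm{\sigma^{-2}\La(\sigma^2)}_{(2,\infty)}\lesssim\gamma$.

By \eqref{eq:H} and \eqref{eq:tri}, for every $b$,
\[
 \int|H(\sigma^2,U)|\,|b|\lesssim\nm{\sigma^{-2}\La(\sigma^2)}_{(2,\infty)}\nm{\sigma\La U}_2\nm{\sigma b}_2\lesssim\gamma\nm{\sigma\La U}_2\nm{\sigma b}_2 .
\]
By Proposition~\ref{pr:test} we may test $\La w=F$ with $\sigma^2U$. Expanding $\La(\sigma^2U)=\sigma^2\La U+U\La(\sigma^2)+H(\sigma^2,U)$, we find
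\begin{equation}\label{eq:tested}
 \int\sigma^2w\cdot\La U\le C\gamma\nm{\sigma w}_2\big(Z(U)+\nm{\sigma\La U}_2\big)+\nm{\sigma F}_1\,Z(U).
\end{equation}

Put $E=\nm{\sigma w}_2$ and $G=\nm{\sigma(v-\La U)}_2$. Both are finite because $r>0$. For small $\gamma$, Corollary~\ref{co:small} with $\eps=\gamma$ gives
\[
 \nm{\sigma v}_2\le2E+C_u,\qquad\nm{\sigma f}_2+\nm{\sigma F}_1\le C\gamma(E+C_u).
\]
Since $w=\La U+(v-\La U)-f$, inequality \eqref{eq:tested} now implies
\[
 E^2\le C(E+C_u)\big(\gamma E+\gamma Z(U)+G+C_u\big).
\]
So either $E\le C_u$, or $E\le2C(\gamma E+\gamma Z(U)+G+C_u)$. If $\gamma$ is small, depending only on $n$ and $N$, the term $2C\gamma E$ can be absorbed.
\end{proof}

\section{Continuity up to the Boundary: Proof of Theorem~\ref{th:cont}}\label{s:cont}

Let $K$ be uniformly perfect. We keep the notation $v=\La u$, $\Phi=\Phi_u$, and put $d(x)=\dist(x,K)$.

\subsection{Continuous Data}

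\begin{proof}[Proof of Theorem~\ref{th:cont}(i)]
Let $x\in D$ and $d=d(x)$, and choose $\bar x\in K$ with $|x-\bar x|=d$. Let $\mu_x$ be the measure on $K\cap\overline{B_d(\bar x)}$ from Lemma~\ref{la:frostman}. The balls $B_d(x)$ and $B_d(\bar x)$ both lie in $B_{2d}(x)$. So Lemma~\ref{la:osc} gives
\[
 |(u)_{B_d(x)}-(u)_{B_d(\bar x)}|+\int|u^*-(u)_{B_d(\bar x)}|\,d\mu_x\lesssim\Phi(x,d).
\]
We have $u^*=g$ $\mu_x$-almost everywhere. Together with \eqref{eq:centre} this yields
\begin{equation}\label{eq:point}
 \Big|u(x)-\int g\,d\mu_x\Big|\le C\,\Phi(x,d(x))+C_u\,d(x)^{1/8}.
\end{equation}
Let $x\to x_0\in\partial D$. The right-hand side tends to zero by \eqref{eq:vmo}. The support of $\mu_x$ shrinks to $x_0$, so $\int g\,d\mu_x\to g(x_0)$. Hence the function equal to $u$ in $D$ and to $g$ on $K$ is a continuous representative of $u$.
\end{proof}

\begin{remark}\label{rem:ae}
Suppose $D$ is Lipschitz and $u=g$ almost everywhere on $K$, with $g$ continuous. Then $K$ fills a fixed fraction of every ball centred on $K$. By Lemma~\ref{la:osc} and \eqref{eq:vmo}, $u^*=g$ everywhere on $K$. So the hypotheses of \cite[Theorem 1.2]{Sch11} imply ours.
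\end{remark}

\subsection{H\"older Continuity}

\begin{proof}[Proof of Theorem~\ref{th:cont}(ii)]
Put $U=u-g$ and $\gamma_0=\min\{\frac1{32},\frac12(s-\frac np)\}$. By H\"older's inequality,
\begin{equation}\label{eq:g}
 \nm{\ell_{x,r}^{-\gamma}\La g}_2\le C_u\qquad\text{for }0\le\gamma\le\gamma_0 .
\end{equation}
Thus $\Phi_g(x,r)\le C_ur^{\gamma_0}$, and $g\in C^{0,\gamma_0}(\R^n)$ by Lemma~\ref{la:osc}. Since $U^*=0$ q.e.\ on $K$, part (i) applies. So $U$ is continuous, bounded and zero on $K$. By \eqref{eq:point},
\[
 |U(x)|\le C\,\Phi(x,d(x))+C_u\,d(x)^{\gamma_0}\quad\text{for }x\in D .
\]
Fix $x_0\in K$. For $x\in B_R(x_0)$ we have $d(x)\le\min\{R,\diam D\}$, and therefore
\begin{equation}\label{eq:sup}
 \sup_{B_R(x_0)}|U|\le C\nm{\rho_{x_0,R}\,v}_2+C_u\min\{R,1\}^{\gamma_0}\quad\text{for all }R>0 .
\end{equation}

Let $0<\gamma<\min\{\gamma_0,\gamma_1\}$, $\ell=\ell_{x_0,r}$, $\sigma=\ell^{-\gamma}$ and $R_j=2^jr$ for $j\ge0$. Decomposing $\R^n$ into $B_r(x_0)$ and dyadic annuli, we get
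\[
 Z(U)^2\lesssim\sum_{j\ge0}R_j^{-2\gamma}\sup_{B_{R_j}(x_0)}|U|^2 .
\]
We have $\rho_{x_0,R_j}\le\min\{1,(R_j/\ell)^{1/8}\}$. Summing separately over $R_j\ge\ell(y)$ and $R_j<\ell(y)$ gives
\[
 \sum_{j\ge0}R_j^{-2\gamma}\rho_{x_0,R_j}(y)^2\le C\gamma^{-1}\sigma(y)^2 .
\]
Since $0<\gamma<\gamma_0$, the sum $\sum_jR_j^{-2\gamma}\min\{R_j,1\}^{2\gamma_0}$ is bounded independently of $r$. Thus \eqref{eq:sup} yields
\[
 Z(U)\le C\gamma^{-1/2}\nm{\sigma v}_2+C_u .
\]
We insert this and \eqref{eq:g} into Lemma~\ref{la:energy} and arrive at
\[
 \nm{\sigma v}_2\le C\gamma^{1/2}\nm{\sigma v}_2+C_u,\qquad C=C(n,N,c).
\]
Fix $\gamma=\alpha$ so small that $C\alpha^{1/2}\le\frac12$. Then $\nm{\ell_{x_0,r}^{-\alpha}v}_2\le C_u$. Hence $\Phi(x_0,r)\le C_ur^\alpha$ for all $x_0\in K$ and $r>0$.

Now let $x\in D$. If $r\ge d(x)$, then $\Phi(x,r)\lesssim\Phi(\bar x,r)\le C_ur^\alpha$. If $r<d(x)$, the same bound follows from this case and \eqref{eq:decay}, because $\alpha\le\frac1{32}$. By Lemma~\ref{la:osc} and Campanato's criterion, $u\in C^{0,\alpha}(\R^n)$.
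\end{proof}

For Section~\ref{s:smooth} we need the decay in $L^2$ at every centre.

\begin{corollary}\label{co:morrey}
In Theorem~\ref{th:cont}\textup{(ii)} one also has $\nm v_{2,B_r(x)}\le C_ur^{\alpha/2}$ for all $x\in\R^n$ and $r>0$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{co:morrey}]
If $x\in K$, let $\tilde U=U$. If $x\in D$, let $d=d(x)$ and $\tilde U=U-U(x)\eta((\cdot-x)/d)$, and note that $|U(x)|\le C_ud^\alpha$. In both cases $\tilde U\in H^s_0(D)$ and $|\tilde U(y)|\le C_u\min\{|y-x|,1\}^\alpha$. So for $\sigma=\ell_{x,r}^{-\alpha/2}$ we have $Z(\tilde U)\le C_u$. By \eqref{eq:g} and scaling,
\[
 \nm{\sigma(v-\La\tilde U)}_2\le C_u+C_u\,d(x)^{\alpha/2}\le C_u .
\]
Lemma~\ref{la:energy} with $\gamma=\alpha/2$ gives $\nm{\sigma v}_2\le C_u$.
\end{proof}

\section{Discontinuous Maps: Proof of Theorem~\ref{th:sharp}}

We let the map wind around the circle across each of infinitely many annuli of large modulus. Winding across a gap is a known source of non-constant harmonic maps with constant data, see Lemaire \cite{Lem78} and, for $n=1$, Hyder and Martinazzi \cite{HM26}.

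\begin{proof}[Proof of Theorem~\ref{th:sharp}]
\emph{Step 1: Cut-off functions.} Since $K$ is not uniformly perfect, for each $m\ge1$ there are $x_m\in K$ and $R_m>0$ with
\[
 \{y:\ 4^{-m-1}R_m\le|y-x_m|\le R_m\}\subset D .
\]
Necessarily $R_m\le\diam D$. Along a subsequence, $x_m\to x_*\in K$. Put
\[
 \phi_m(y)=\frac1m\sum_{j=m+1}^{2m}\eta\big(2^j(y-x_m)/R_m\big).
\]
This function takes only the values $0$ and $1$ in a neighbourhood of $K$, and $\phi_m(x_m)=1$. As $\La\eta\in L^1\cap L^\infty$, scaling gives
\[
 \Big|\int\La[\eta(2^j\cdot)]\,\La[\eta(2^k\cdot)]\Big|\lesssim2^{-s|j-k|}.
\]
So $\nm{\La\phi_m}_2^2\lesssim1/m$. The supports shrink to $x_*$, and hence $\nm{\phi_m}_{H^s}\to0$.

The sets $K_m=K\cap\{\phi_m=1\}$ are nonempty, compact and relatively open in $K$, and they converge to $x_*$. By hypothesis they have positive capacity, so none of them is a single point.

We may assume that $x_*\notin K_m$ for all $m$. Indeed, suppose $x_*\in K_m$ for infinitely many $m$. For each such $m$ there is a larger such index $m'$ with $K_{m'}\subsetneq K_m$. We then replace $\phi_m$ by $\phi_m-\phi_{m'}$ and $K_m$ by $K_m\setminus K_{m'}$, and discard the other indices.

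Let $\delta\in(0,\frac12)$ be small, to be fixed in Step 2. After passing to a further subsequence and relabelling, the sets $K_m$ are pairwise disjoint and $2\pi\sum_m\nm{\phi_m}_{H^s}\le\delta/4$. Set
\[
 \theta_0=2\pi\sum_m(-1)^m\phi_m,\qquad
 \mathcal A=\{\theta\in\theta_0+H^s_0(D,\R):\ \nm{\La\theta}_2\le\delta\}.
\]

\emph{Step 2: The class $\mathcal A$.} Each $\theta\in\mathcal A$ is the $H^s$-limit of functions $\theta_j$, each of which is a partial sum of $\theta_0$ plus an element of $C_c^\infty(D)$. Hence
\begin{equation}\label{eq:values}
 \theta^*=2\pi(-1)^m\quad\text{q.e.\ on }K_m .
\end{equation}
Moreover $e^{i\theta_j}-1\in C_c^\infty(D)$, and these functions are bounded in $H^s$ by \eqref{eq:expsmall}. Passing to the weak limit, we get $e^{i\theta}-1\in H^s_0(D)$ and $\nm{\La e^{i\theta}-ie^{i\theta}\La\theta}_2\lesssim\nm{\La\theta}_2^2$. We fix $\delta=\delta(n)$ so that
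\begin{equation}\label{eq:equiv}
 \tfrac12\nm{\La\theta}_2\le\nm{\La e^{i\theta}}_2\le\tfrac32\nm{\La\theta}_2\qquad\text{for }\theta\in\mathcal A .
\end{equation}

\emph{Step 3: Minimization.} The elements of $\mathcal A$ are supported in a fixed ball. So $\mathcal A$ is a bounded closed convex subset of $H^s$, and it is compact in $L^2$. By weak lower semicontinuity, $\nm{\La e^{i\theta}}_2$ attains its minimum over $\mathcal A$ at some $\theta$. By \eqref{eq:equiv},
\[
 \nm{\La\theta}_2\le3\nm{\La\theta_0}_2\le\tfrac34\delta .
\]
Let $u=e^{i\theta}$ and $\varphi\in C_c^\infty(D,\R^2)$, and let $\psi$ be the real scalar product of $iu$ and $\varphi$. Then $\psi\in H^s_0(D)\cap X$ and $iu\psi=P\varphi$. For small $|t|$ we have $\theta+t\psi\in\mathcal A$, and the curve $t\mapsto ue^{it\psi}$ is smooth in $X$. Differentiating its energy at $t=0$ gives \eqref{eq:EL}. So $u$ is $n/2$-harmonic in $D$.

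\emph{Step 4: Discontinuity.} Suppose that $u$ has a continuous representative. It has a continuous lift $\tilde\theta:\R^n\to\R$. The function $(\theta-\tilde\theta)/2\pi$ is integer valued and locally of vanishing mean oscillation. It is therefore constant \cite{BN95}, and $\theta^*$ is continuous. But by \eqref{eq:values}, $\theta^*$ takes both values $2\pi$ and $-2\pi$ in every neighbourhood of $x_*$. This is a contradiction.
\end{proof}

\section{Smooth Domains: Proof of Theorem~\ref{th:smooth}}\label{s:smooth}

Let $D$ be smoothly bounded, $v=\La u$ and $U=u-g$. Let $f$, $F$ and $\omega$ be as in Lemma~\ref{la:structure}.

\subsection{Global Integrability}

\begin{proof}[Proof of Theorem~\ref{th:smooth}(i)]
\emph{A first gain.} We claim that $f+I_sF\in L^{p_0}$ for some $p_0\in(2,p]$. By Corollary~\ref{co:morrey} and H\"older's inequality, Lemma~\ref{la:adams} applies to $F$ with $q=1$, $t=s$. This handles $I_sF$.

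Consider a term $I_{t_3}(I_{t_1}\omega\,I_{t_2}|v|)$ of $T(\omega,v)$. If $t_2>0$, we apply Lemma~\ref{la:adams} to $v$ with $q=2$, $t=t_2$, and then use the inequalities of H\"older and Sobolev. If $t_2=0$, then $t_3>0$, and we apply the lemma to $|v|\,I_{t_1}\omega$ with $q=n/(s+t_3)$, $t=t_3$. In both cases the term lies in $L^m$ for all $m>2$ close to $2$. This proves the claim.

For $\varphi\in C_c^\infty(D)$ we have $\int\La U\cdot\La\varphi=\int(f+I_sF-\La g)\cdot\La\varphi$. This means that
\begin{equation}\label{eq:rep}
 v=\La g-\Pi\La g+\Pi(f+I_sF).
\end{equation}
By Corollary~\ref{co:Pi}, $v\in L^{p_0}$.

\emph{Case \textup{(M)}.} Here $f=0$ and $F=\Omega v$. Split $\Omega=\Omega'+\Omega''$ with $\Omega''\in L^2\cap L^\infty$ and $\nm{\Omega'}_2$ so small that $z\mapsto\Pi I_s(\Omega'z)$ has norm at most $\frac12$ on both $L^{p_0}$ and $L^p$. Since $\Omega''v\in L^1\cap L^2$, we have $I_s(\Omega''v)\in L^{p_0}\cap L^p$. By \eqref{eq:rep},
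\[
 v-\Pi I_s(\Omega'v)\in L^{p_0}\cap L^p .
\]
The Neumann series converges in both spaces, and in $L^{p_0}$ its sum is $v$. So $v\in L^p$.

\emph{Case \textup{(H)}.} Let $\delta=\min\{s-\frac n{p_0},\frac14\}$. Suppose that $v\in L^q$ with $p_0\le q<p$. By Lemma~\ref{la:structure} we may take $\omega\in L^2\cap L^q$. We show that
\begin{equation}\label{eq:step}
 f+I_sF\in L^m\quad\text{whenever }2<m<\infty\text{ and }\frac nm>\frac nq-\delta .
\end{equation}
For $I_sF$ this follows from $F\in L^1\cap L^{q/2}$ and $\frac{2n}q-s\le\frac nq-\delta$. Next, $I_t$ maps $L^2\cap L^q$ into $L^m$ for $(\frac nq-t)_+<\frac nm\le s-t$. So the term $I_{t_3}(I_{t_1}\omega\,I_{t_2}|v|)$ lies in $L^m$, $2<m<\infty$, as soon as
\[
 \frac nm>\max\Big\{\frac{2n}q-s,\ \frac nq-t_1-t_3,\ \frac nq-t_2-t_3\Big\}.
\]
Both $t_1+t_3$ and $t_2+t_3$ are at least $\frac14$, so \eqref{eq:step} follows. By \eqref{eq:rep}, $v\in L^m$ for all such $m\le p$. After finitely many steps, $v\in L^p$.
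\end{proof}

\subsection{The Optimal Exponent}

\begin{proof}[Proof of Theorem~\ref{th:smooth}(ii)]
By Sobolev embedding, $\La g\in H_q^{1/8}$ for all $q\in[2,\infty)$, and $g\in C^s_*(\R^n)$. By part (i) and Lemma~\ref{la:chain}, $u$ and $P$ lie in $X_q$ for all these $q$. Let $p=16n$. By \eqref{eq:Qv} and Lemma~\ref{la:chain}, $Qv\in H_p^{1/8}$. Also $v$ and $Sv$ belong to $L^p$. For $\varphi\in C_c^\infty(D,\R^N)$, equation \eqref{eq:EL2} gives
\[
 \int\La U\cdot\La\varphi=\int(Qv-\La g)\cdot\La\varphi-\int v\cdot H(P,\varphi)-\int Sv\cdot\varphi .
\]
Each term on the right is bounded by $C_u\nm\varphi_{H_{p'}^{s-1/8}}$; for the middle one we use Lemma~\ref{la:H}(ii). By the Hahn--Banach theorem, $(-\Delta)^sU$ agrees in $D$ with an element of $H_p^{1/8-s}$. Since $\frac18>\frac np$, Theorem~\ref{th:grubb} gives $U\in C^s_*(\R^n)$. This proves the regularity statement.

For optimality let $D=B_1$ and $W=(1-|y|^2)_+^s\in H^s_0(D)$. By the transmission property \cite[Proposition 1]{Gru15}, the restriction of $(-\Delta)^sW$ to $D$ belongs to $C^\infty(\overline D)$. Extend it to a function $\phi\in C_c^\infty(\R^n)$ whose moments up to order $n$ vanish. Then $g_0=-(-\Delta)^{-s}\phi$ lies in $H^k$ for every $k$, and $(-\Delta)^s(g_0+W)=0$ in $D$.

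Let $\mathcal N\subset\R^2$ be a smooth closed curve containing the segment $[-1,1]\times\{0\}$. For small $\eps>0$, the map $u=(\eps(g_0+W),0)$ takes values in this segment. So it is $n/2$-harmonic in $D$, with the smooth datum $g=(\eps g_0,0)$. Like $W$, it does not belong to $C^{\frac{n-1}2,\beta}(\overline D)$ for any $\beta>\frac12$.
\end{proof}

\end{document}
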